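\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\numberwithin{equation}{section}

\title[The threshold for random data NLS]{The optimal regularity in the random data Cauchy problem for Schr\"odinger equations with quadratic potential}
\author{Claude}
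\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger equation on $\R^d$ with a potential of quadratic growth and a nonlinearity of odd degree, with scaling index $s_c$. An arbitrary function of $\HH^\s$ is randomised in an arbitrary basis of eigenfunctions. We prove almost sure local well-posedness, with a nonlinear part smoother than the data, for $\s>\s_*=\max(s_c-1,\frac13(s_c-1))$, and we show that this statement fails for every $\s\le\s_*$. For the focusing cubic equation in dimension $d\ge4$ the failure concerns existence itself: below $\s_*=\frac d2-2$ there are data whose smooth truncations almost surely blow up in arbitrarily short time.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{nls}
\left\{
\begin{aligned}
&i\partial_tu+\Delta u-V(x)u=\pm|u|^{r-1}u,\quad (t,x)\in\R\times\R^d,\\
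&u(0,x)=f(x),
\end{aligned}
\right.
\end{equation}
with $d\ge1$, an odd integer $r\ge3$ and a random initial condition. The model potential is $V=|x|^2$. In general we make the following two assumptions.

\begin{assumption}\label{A1}
$V\in\CC^\infty(\R^d,\R_+)$, $V(x)\sim\jx^2$ for $|x|\ge1$, and $|\partial^jV(x)|\le C_j\jx^{2-|j|}$ for all $j\in\N^d$.
\end{assumption}

\begin{assumption}\label{A2}
$V$ differs by a bounded function from a potential $V_0$ such that $V_0\sim|x|^2$, $|\nabla V_0|\sim|x|$ and $|\nabla^2V_0|\lesssim1$.
\end{assumption}

The first one is that of L.~Thomann \cite{Tho}. The second one is the condition under which H.~Koch and D.~Tataru \cite{KT} prove the eigenfunction bounds used in \cite{Tho}.

Set $H=-\Delta+V$. An \emph{eigenbasis} is any orthonormal basis $(e_n)_{n\ge1}$ of $L^2(\R^d)$ with $He_n=\lambda_n^2e_n$ and $0<\lambda_1\le\lambda_2\le\cdots$. We use the Sobolev spaces with norms $\|u\|_{\W^{s,q}}=\|H^{s/2}u\|_{L^q}$, and we write $\HH^s=\W^{s,2}$.

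\subsection{Previous deterministic results}
The scaling index of \eqref{nls} is
\[
s_c=\frac d2-\frac2{r-1}.
\]
The problem is locally well-posed in $\HH^s$ if $s\ge0$ and $s>s_c$, and it is ill-posed if $0<s<s_c$ (see the references in \cite{Tho}). For $f$ in the Schwartz class $\mathcal S$ there is a maximal solution in $\CC^1([0,T^*(f));\mathcal S)$, which we call the \emph{smooth solution}.

\subsection{Randomisation of the initial condition}
Let $(g_n)_{n\ge1}$ be independent random variables on $(\Omega,\mathcal F,\mathbf p)$, which are either all symmetric Bernoulli variables or all standard complex Gaussians. Following N.~Burq and N.~Tzvetkov \cite{BT}, we associate to $f=\sum\alpha_ne_n\in\HH^\s$ the series
\[
f^\om=\sum_{n\ge1}\alpha_ng_n(\om)e_n .
\]

For $r=3$, Thomann \cite{Tho} solves \eqref{nls} almost surely with data $f^\om$ when $\s>s_c-\frac1{d+3}$. The case $d=1$ needs a comment. The condition then reads $\s>-\frac34$, but the proof in \cite{Tho} works in $L^2$, requires the linear solution to be in $L^4$, and so covers $\s>-\frac14$. Theorem \ref{thm2} below shows that the underlying estimates cannot hold for $\s\le-\frac12$. For $d=1$ and $r\ge9$, the range obtained in \cite{Tho} is $\s>s_c-\frac14$.

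For $V=|x|^2$, N.~Burq, A.~Poiret and L.~Thomann \cite{BPT} reach $\s>0$ when $d=r=3$, in the basis of tensor products, and $\s=\frac{d-1}2$ when $d\ge2$ and $r\ge5$. The gain with respect to $s_c$ is at most half a derivative in all these results.

More is known for special coefficients $\alpha_n$. Gaussian measures supported just below $L^2$ are treated in \cite{BTT,BTh} for $d=1$, and in \cite{Deng} for radial functions in dimension $2$. A.~Poiret, D.~Robert and L.~Thomann \cite{PRT} reach $\s=0$ for all $d\ge2$, provided that no $|\alpha_n|^2$ is much larger than the average over its eigenspace. Here we impose no condition on the coefficients or on the basis.

\subsection{The main results}
Define
\[
\s_*=\max\Big(s_c-1,\ \frac{s_c-1}3\Big).
\]
For the cubic equation, this number compares as follows with the thresholds recalled above for general $f$.
\[
\renewcommand{\arraystretch}{1.3}
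\begin{array}{c|cccc}
 & d=1 & d=2 & d=3 & d\ge4\\ \hline
\text{\cite{Tho,BPT}} & -\frac14 & -\frac15 & 0 & \frac d2-1-\frac1{d+3}\\
\s_* & -\frac12 & -\frac13 & -\frac16 & \frac d2-2
\end{array}
\]

\subsubsection{Well-posedness above $\s_*$}

\begin{theo}\label{thm1}
Let $V$ satisfy Assumptions \ref{A1} and \ref{A2}, and let $\s>\s_*$. There are $s>\s$ and $T_0,\kappa,c,C>0$, depending only on $d,r,V,\s$, with the following property. For every eigenbasis, every $f\in\HH^\s$ and every $0<T\le T_0$ there is a random variable $\Lambda_T\ge0$ with
\begin{equation}\label{tail}
\mathbf p(\Lambda_T>y)\le C\exp\Big(-\frac{c\,y^2}{T^{2\kappa}\|f\|^2_{\HH^\s}}\Big),\qquad y>0,
\end{equation}
such that the following holds on the event $\Omega_T=\{\Lambda_T\le c\}$.
\begin{enumerate}
\item[(i)] The equation \eqref{nls} with data $f^\om$ has a solution $u\in\e^{-itH}f^\om+\CC([0,T];\HH^s)$, and
\begin{equation}\label{smoothing}
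\|u-\e^{-itH}f^\om\|_{L^\infty(0,T;\HH^s)}\le C\Lambda_T^r .
\end{equation}
It is unique in the class $U+X_T$ defined in Section \ref{sec4}.
\item[(ii)] If $f$ is a finite combination of the $e_n$, then $T^*(f^\om)>T$ and $u$ is the smooth solution.
\item[(iii)] Let $f_j\to f$ in $\HH^\s$ and $\eta>0$. Outside a subset of $\Omega_T$ whose probability tends to $0$, the solution $u_j$ with data $f_j^\om$ exists on $[0,T]$ and $\|u_j-u\|_{L^\infty(0,T;\HH^\s)}\le\eta$.
\end{enumerate}
In particular, for almost every $\om$ there is a solution on some interval $[0,T_\om]$ with $T_\om>0$.
\end{theo}

\begin{rema}\label{noA2}
Suppose that $\s>\s_*$ and $\s\ge0$, which is the whole range when $s_c\ge1$. Then the theorem holds with $s=\s$ under Assumption \ref{A1} alone.
\end{rema}

\subsubsection{Optimality of $\s_*$}

\begin{theo}\label{thm2}
Let $V=|x|^2$, with any $d$, any $r$ and either sign in \eqref{nls}. There is an eigenbasis with the following property. Let $\s\in\R$, $0<T\le1$ and
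\[
s>\s+(r-1)\max(\s-\s_*,0).
\]
Then there are multiples $f_j$ of basis vectors such that $\|f_j\|_{\HH^\s}\to0$, $\mathbf p(T^*(f_j^\om)>T)\to1$, and the smooth solutions $u_j$ with data $f_j^\om$ satisfy
\[
\frac{\|u_j(T)-\e^{-iTH}f_j^\om\|_{\HH^s}}{\|f_j\|_{\HH^\s}}\longrightarrow+\infty\quad\text{in probability.}
\]
\end{theo}

Under \eqref{tail} and \eqref{smoothing} this quotient would tend to $0$. Thus, for the harmonic oscillator, \emph{the conclusion of Theorem \ref{thm1} holds if and only if $\s>\s_*$}. We also see that \eqref{smoothing} cannot hold with $s>s_c$ when $\s_*<s_c$ and $\s$ is close to $\s_*$. So the usual decomposition into a linear solution and a subcritical remainder cannot give the whole range.

For the focusing cubic equation in dimension $d\ge4$ the failure is stronger.

\begin{theo}\label{thm3}
Let $V=|x|^2$, $d\ge4$, $r=3$, and take the sign $-$ in \eqref{nls}. Consider any eigenbasis which contains the radial eigenfunctions.
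\begin{enumerate}
\item[(i)] There are $p_0>0$ and finite combinations $f_N$ of the $e_n$, bounded in $\HH^{\s_*}$, such that $\mathbf p\big(T^*(f_N^\om)\le N^{-2}\big)\ge p_0$ for all large $N$.
\item[(ii)] There is $f=\sum\alpha_ne_n\in\bigcap_{\s<\s_*}\HH^\s$ such that, almost surely,
\[
\liminf_{M\to\infty}\ T^*\Big(\sum_{n\le M}\alpha_ng_ne_n\Big)=0 .
\]
\end{enumerate}
\end{theo}

If $f\in\HH^\s$ with $\s>\s_*$, this lower limit is almost surely positive (Remark \ref{trunc}). Statement (ii) contradicts stability under frequency truncation, which is part of the usual notion of probabilistic well-posedness \cite{OhTz}. It also shows that the condition on the coefficients in \cite{PRT} cannot be dropped when $d\ge5$.

\begin{rema}
Outside the setting of Theorem \ref{thm3}, we prove optimality only in the sense of Theorem \ref{thm2}. We do not exclude solutions below $\s_*$ which are not perturbations of the linear one. Nor do we decide almost sure existence for an individual $f\in\HH^{\s_*}$.
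\end{rema}

\subsubsection{The equation without potential}

\begin{coro}\label{coro}
Let $H=-\Delta+|x|^2$, $\s>\s_*$ and $f\in\HH^\s$. There is $s>\s$ such that, almost surely, the equation $i\partial_tu+\Delta u=\pm|u|^{r-1}u$ with data $f^\om$ has a solution in $\e^{it\Delta}f^\om+\CC([0,T_\om);\HH^s)$ for some $T_\om>0$. If $(d,r)\ne(1,3)$, one can take $T_\om=+\infty$ with probability at least $1-C\exp(-c\|f\|_{\HH^\s}^{-2})$.
\end{coro}

\subsection{Notations and plan of the paper}
We write $L^p_T=L^p(0,T)$ and $\CC_TE=\CC([0,T];E)$. In $L^q_xL^p_T$ the time norm is taken first. The exponent conjugate to $q$ is $q'$. We set
\[
F(u)=|u|^{r-1}u,\qquad \NN(w_1,\dots,w_r)=w_1\overline{w_2}w_3\cdots\overline{w_{r-1}}w_r .
\]
In Sections \ref{sec3} and \ref{sec4} we allow the sign in \eqref{nls} to be replaced by a coefficient $\mu\in\CC^2([0,1];\R)$, and we put
\[
\D G(t)=-i\int_0^t\e^{-i(t-t')H}\mu(t')G(t')\,dt' .
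\]
A solution is a function $u$ such that $F(u)\in L^1_T\HH^{-M}$ for some $M$ and $u=\e^{-itH}f+\D F(u)$.

Section \ref{sec2} contains eigenfunction bounds, and a lemma which reduces the estimate of a multilinear expression in $f^\om$ to the case where each argument is a single eigenfunction. Section \ref{sec3} treats that case in a space of absolutely convergent series in time. It also sets up the spaces for the fixed point argument. Sections \ref{sec4} to \ref{sec6} prove the three theorems, and Section \ref{sec7} proves the corollary.

Several ideas come from earlier work. Solving the equation outside the admissible Strichartz spaces by means of the dispersive estimate goes back to \cite{Kato,CW}; see \cite{Murphy} for non-admissible estimates with random data. Higher order expansions were developed for the Wiener randomisation in \cite{BOP,CFU}. Fourier analysis in time is applied to $H$ in \cite{YZ1,Tho}. Instability caused by concentrated eigenfunctions appears in \cite{BGT}. The blow-up argument perturbs the virial identity of \cite{Glassey} and uses radial decay as in \cite{OT}.

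\section{Stochastic estimates}\label{sec2}

For $k\in\N$ let $\Pi_k=\mathbf 1_{[k,k+1)}(H)$ and $N_k=(1+k)^{1/2}$. Put
\[
\beta(q)=d\Big(\frac12-\frac1q\Big),\qquad \theta(q)=\frac{1-\beta(q)}3,\qquad q_*=\frac{2(d+3)}{d+1}\le4 .
\]

\begin{theo}[{\cite[Sections 2 and 4]{KT}}]
Let $2\le q\le\infty$ with $\beta(q)<1$, and let $\eta>0$. For some $c>0$, every $\phi\in\operatorname{Ran}\Pi_k$ with $\|\phi\|_{L^2}=1$ satisfies
\begin{align}
\|\phi\|_{L^q}&\lesssim1,\label{K0}\\
\|\phi\|_{L^q}&\lesssim N_k^{-\theta(q)+\eta}&&\text{if } q\ge q_*,\label{K1}\\
\|\phi\|_{L^q(|x|\le cN_k)}&\lesssim N_k^{-3\theta(q)}&&\text{if } q\ge\tfrac{2(d+1)}{d-1}\quad(q=\infty\text{ if }d=1).\label{K2}
\end{align}
The bound \eqref{K0} only requires Assumption \ref{A1}.
\end{theo}

In \cite{KT}, the bounds \eqref{K1} and \eqref{K2} are given for the projectors $\Pi_j^0$ of $-\Delta+V_0$. They carry over to $H$. Indeed $c_j=\|\Pi_j^0\phi\|_{L^2}$ satisfies $\sum\langle j-k\rangle^2c_j^2\lesssim1$, so that $\sum_{j\ge k/2}c_j\lesssim1$ and $\sum_{j<k/2}c_j\lesssim N_k^{-1}\le N_k^{-3\theta(q)}$.

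We also need the smoothing effect in the form (\cite{RZ} and \cite[Appendix]{Tho})
\begin{equation}\label{K3}
\|\jx^{-\frac12-\eta}\phi\|_{L^2}\lesssim N_k^{-\frac12},
\end{equation}
and the equivalence of norms \cite[Lemma 2.4]{YZ2}
\begin{equation}\label{equiv}
\|u\|_{\W^{s,q}}\sim\|(1-\Delta)^{s/2}u\|_{L^q}+\|\jx^su\|_{L^q},\qquad s\ge0,\quad 1<q<\infty .
\end{equation}

The condition $s_c<1$ is equivalent to $\beta(r+1)<1$, and it means that $d\le2$ or $d=r=3$. In that case we set
\[
\theta=\theta(r+1),\qquad
\Gamma=\begin{cases}1/2&\text{if } d=1,\\ 3/8&\text{if }(d,r)=(2,3),\\ 3\theta&\text{otherwise.}\end{cases}
\]
A direct computation gives
\begin{equation}\label{numerology}
(r+1)\theta=-(r-1)\s_*,\qquad 0<\theta<-\s_*\le\Gamma .
\end{equation}

\begin{lemm}\label{weighted}
Assume that $s_c<1$. If $s>-\Gamma$ and $a<s+\theta$, then
\[
\|\jx^a\phi\|_{L^{r+1}}\lesssim N_k^s\|\phi\|_{L^2}\qquad\text{for all }\phi\in\operatorname{Ran}\Pi_k .
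\]
\end{lemm}

\begin{proof}
Write $q=r+1$ and $N=N_k$, and let $\|\phi\|_{L^2}=1$. We first show that for all $\eta>0$
\begin{equation}\label{w0}
\|\jx^{\theta-\Gamma}\phi\|_{L^q}\lesssim N^{-\Gamma+\eta}.
\end{equation}
In the region $|x|\ge cN$ this follows from \eqref{K1}. Consider the region $|x|\le cN$. If $d=1$, we use \eqref{K2} in $L^\infty$ and the inequality $q(\Gamma-\theta)=r/3\ge1$. If $(d,r)=(2,3)$, then $\Gamma-\theta=\frac5{24}$, and H\"older's inequality in this region, with \eqref{K3} and \eqref{K2}, gives
\[
\|\jx^{-\frac5{24}}\phi\|_{L^4}\le\|\jx^{-\frac56}\phi\|_{L^2}^{1/4}\|\phi\|_{L^6}^{3/4}\lesssim N^{-\frac18-\frac14}.
\]
In the other cases $q\ge\frac{2(d+1)}{d-1}$ and \eqref{K2} applies directly. This proves \eqref{w0}.

By \eqref{equiv} and the Sobolev embedding, $\|\jx^A\phi\|_{L^q}\lesssim N^{A+d}$ for all $A\ge0$. We interpolate with \eqref{w0} and take $A$ large. This gives $\|\jx^a\phi\|_{L^q}\lesssim N^{a-\theta+\eta}$ for all $a\ge\theta-\Gamma$ and $\eta>0$, and the lemma follows.
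\end{proof}

We say that a norm is \emph{of Lebesgue type} if it is a finite sum of expressions $\|Lw\|_{L^{p_1}L^{p_2}}$, where $L$ is a linear operator, $2\le p_1,p_2<\infty$, and the variables $t,x$ are taken in either order.

\begin{lemm}\label{chaos}
Let $Y$ be a norm of Lebesgue type and $m\ge1$. For $1\le j\le m$, let $a^j$ be a finitely supported sequence and let $g^j$ be either $(g_n)$ or $(\overline{g_n})$. Then for all $p\ge2$ and all families $(\Phi_{\mathbf n})$ indexed by $\mathbf n=(n_1,\dots,n_m)$,
\[
\Big\|\sum_{\mathbf n}\Big(\prod_{j=1}^ma^j_{n_j}g^j_{n_j}\Big)\Phi_{\mathbf n}\Big\|_{L^p(\Omega;Y)}\le Cp^{\frac m2}\prod_{j=1}^m\|a^j\|_{\ell^2}\ \sup_{\mathbf n}\|\Phi_{\mathbf n}\|_Y ,
\]
where $C$ depends only on $m$ and on the exponents in $Y$.
\end{lemm}

\begin{proof}
We may assume that $Y=L^{p_1}L^{p_2}$ and $p\ge p_1,p_2$. Write the sum as $S=\sum a_{\mathbf n}g_{\mathbf n}\Phi_{\mathbf n}$. At each point $(t,x)$ it is a polynomial of degree at most $m$ in independent Bernoulli or real Gaussian variables. Hence $\|S\|_{L^p(\Omega)}\lesssim p^{m/2}\|S\|_{L^2(\Omega)}$ by hypercontractivity \cite[Chapters 9 and 11]{OD}. The inequalities of Minkowski and H\"older then give
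\[
\|S\|^2_{L^p(\Omega;Y)}\lesssim p^m\big\|\mathbb E|S|^2\big\|_{L^{p_1/2}L^{p_2/2}}
\le p^m\sup_{\mathbf n}\|\Phi_{\mathbf n}\|_Y^2\sum_{\mathbf n,\mathbf n'}|a_{\mathbf n}a_{\mathbf n'}|\,\big|\mathbb E\,g_{\mathbf n}\overline{g_{\mathbf n'}}\big| .
\]
The expectation is bounded in terms of $m$, and it vanishes if some value occurs exactly once among the $2m$ indices. So we only have to sum over the partitions of these indices into blocks of size at least $2$, the indices of a block being equal. Each block contributes the $\ell^1$ norm of a product of at least two of the sequences $a^j$, and this is at most the product of their $\ell^2$ norms.
\end{proof}

By Markov's inequality, \eqref{tail} will follow once we know that
\begin{equation}\label{moments}
\|\Lambda_T\|_{L^p(\Omega)}\lesssim\sqrt p\;T^\kappa\|f\|_{\HH^\s}\qquad\text{for all }p\ge2 .
\end{equation}

\section{Deterministic estimates}\label{sec3}

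\subsection{Dispersion and products}
Under Assumption \ref{A1} there is $0<T_0\le1$ such that $\|\e^{-itH}\|_{L^{q'}\to L^q}\lesssim|t|^{-\beta(q)}$ for $0<|t|\le T_0$ and $q\ge2$ \cite[Theorem 1]{KT}. For $V=|x|^2$ we take $T_0=1$, which Mehler's formula allows. From now on $T\le T_0$, and the constants do not depend on $T$. The Strichartz estimates hold for the pairs $(p,q)$ with $2/p=\beta(q)<1$.

\begin{lemm}\label{duhamel}
Let $2<q<\infty$ with $\beta(q)<1$, let $p>\max\big(2,(1-\beta(q))^{-1}\big)$ and $s\in\R$. Then
\[
\|\D G\|_{\CC_T\HH^s}+\|\D G\|_{L^\infty_T\W^{s,q}}\lesssim\|G\|_{L^p_T\W^{s,q'}} .
\]
\end{lemm}

\begin{proof}
As $H$ commutes with $\D$, we may take $s=0$. The first bound is a Strichartz estimate. The second one follows from the dispersive estimate, since $t^{-\beta(q)}\in L^{p'}(0,1)$.
\end{proof}

For $2<q<\infty$ define $\rho=\rho(q)$ by
\begin{equation}\label{rho}
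\frac1{q'}=\frac1q+\frac{r-1}\rho,\qquad\text{that is}\qquad\rho=\frac{d(r-1)}{2\beta(q)} .
\end{equation}
By \eqref{equiv} and the fractional Leibniz rule, for $s\ge0$,
\begin{equation}\label{product}
\|\NN(w_1,\dots,w_r)\|_{\W^{s,q'}}\lesssim\sum_j\|w_j\|_{\W^{s,q}}\prod_{i\ne j}\|w_i\|_{L^\rho} .
\end{equation}

\subsection{Absolutely convergent series in time}
In the rest of this section we assume that $s_c<1$. Let $\A^s$ be the space of functions on $[0,1]$ of the form
\[
w(t)=\sum_{j\ge1}\e^{-i\tau_jt}\phi_j,\qquad \tau_j\in\R,\quad \phi_j\in\operatorname{Ran}\Pi_{k_j}.
\]
Its norm is the infimum of $\sum_jN_{k_j}^s\|\phi_j\|_{L^2}$ over all such representations. Clearly $\A^s\subset\CC_1\HH^s$. The cosine coefficients of a $\CC^2$ function on $[0,1]$ decay quadratically. Therefore, if $\psi$ takes its values in $\operatorname{Ran}\Pi_k$ and $\tau\in\R$,
\begin{equation}\label{C2}
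\|\e^{-i\tau t}\psi(t)\|_{\A^s}\lesssim N_k^s\|\psi\|_{\CC^2([0,1];L^2)} .
\end{equation}

The next result says that the regularities in excess of $\s_*$ add up, until the level $\Gamma$ is reached.

\begin{prop}\label{multi}
Let $s_1,\dots,s_r>-\Gamma$ and $s<\Gamma$ satisfy $s-\s_*<\sum_{j=1}^r(s_j-\s_*)$. Then $w=\D\NN(w_1,\dots,w_r)$ satisfies
\[
\|w\|_{\A^s}+\|\partial_tw\|_{L^\infty_1\HH^{s-2}}\lesssim\prod_{j=1}^r\|w_j\|_{\A^{s_j}} .
\]
\end{prop}

\begin{proof}
We expand $\mu$ in a cosine series and each $w_j$ as in the definition of $\A^{s_j}$. It is then enough to consider
\[
w(t)=\int_0^t\e^{-i(t-t')H}\e^{-i\tau t'}G\,dt',\qquad G=\NN(\phi_1,\dots,\phi_r),
\]
where $\tau\in\R$, $\phi_j\in\operatorname{Ran}\Pi_{k_j}$ and $N_{k_j}^{s_j}\|\phi_j\|_{L^2}=1$.

Pick $s'>s$ which satisfies the same conditions as $s$, and put $s_0=-s'>-\Gamma$. By \eqref{numerology}, $\sum_{j=0}^r(s_j+\theta)>0$, so there are $a_j<s_j+\theta$ with $\sum_{j=0}^ra_j=0$. For $\phi_0\in\operatorname{Ran}\Pi_k$, H\"older's inequality gives $|\langle G,\phi_0\rangle|\le\prod_{j=0}^r\|\jx^{a_j}\phi_j\|_{L^{r+1}}$. Thus, by Lemma \ref{weighted},
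\begin{equation}\label{PG}
\|\Pi_kG\|_{L^2}\lesssim N_k^{-s'} .
\end{equation}

If $|k-\tau|\le2$, then $\e^{ikt}\Pi_kw$ has norm $O(N_k^{-s'})$ in $\CC^2([0,1];L^2)$. If $|k-\tau|>2$, then
\[
\Pi_kw(t)=i\big(\e^{-ikt}\e^{-it(H-k)}-\e^{-i\tau t}\big)(H-\tau)^{-1}\Pi_kG .
\]
In both cases \eqref{C2} yields $\|\Pi_kw\|_{\A^s}\lesssim N_k^{s-s'}\langle k-\tau\rangle^{-1}$. By H\"older's inequality the sum over $k$ is bounded uniformly in $\tau$. Finally $\partial_tw=-iHw+\e^{-i\tau t}G$, and \eqref{PG} bounds $G$ in $\HH^{s-2}$.
\end{proof}

\subsection{Spaces for the remainder}

\begin{lemm}\label{linear}
Let $s>-\Gamma$ and $a<s+\theta$. If $p>2$ is close enough to $2$, then
\begin{equation}\label{lin1}
\|\jx^a\e^{-itH}f\|_{L^{r+1}_xL^p_1}\lesssim\|f\|_{\HH^s}.
\end{equation}
Moreover, for $s>-\frac12$,
\begin{equation}\label{lin2}
\|\jx^{-\frac12}\e^{-itH}f\|_{L^2_xL^2_1}\lesssim\|f\|_{\HH^s}.
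\end{equation}
\end{lemm}

\begin{proof}
Write $\e^{-itH}f=\sum_{l\ge0}\frac{(-it)^l}{l!}\sum_k\e^{-ikt}(H-k)^l\Pi_kf$. Choose $s'\in(-\Gamma,s)$ with $a<s'+\theta$. We apply the Hausdorff--Young inequality in time, then Minkowski's inequality and Lemma \ref{weighted}. This bounds the left side of \eqref{lin1} by the $\ell^{p'}$ norm of $N_k^{s'}\|\Pi_kf\|_{L^2}$, which is $O(\|f\|_{\HH^s})$ when $p$ is close to $2$. The proof of \eqref{lin2} is the same with $p=2$, since \eqref{K3} and interpolation give $\|\jx^{-1/2}\Pi_k\|_{L^2\to L^2}\lesssim N_k^s$.
\end{proof}

\begin{prop}\label{spaces}
Let $\s_*<\s<0$. There are $s_1<\s$, $s_2<\Gamma$, $\kappa_0>0$ and norms $Y_T$, $X_T$ of Lebesgue type, in which the operators $L$ are powers of $\jx$, such that
\begin{equation}\label{embed}
\|w\|_{Y_T}\lesssim T^{\kappa_0}\|w\|_{\A^{s_1}},\qquad\|w\|_{X_T}\lesssim T^{\kappa_0}\|w\|_{\A^{s_2}},
\end{equation}
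and such that the pointwise bound $|G|\le(|A|^{r-1}+|B|^{r-1})|w|$ implies
\begin{equation}\label{NL}
\|\D G\|_{X_T}+\|\D G\|_{\CC_TL^2}\lesssim\big(\|A\|_{Y_T}^{r-1}+\|B\|_{X_T}^{r-1}\big)\|w\|_{X_T}.
\end{equation}
\end{prop}

It is enough to check \eqref{embed} for $w=\e^{-i\tau t}\phi$ with $\phi\in\operatorname{Ran}\Pi_k$. Then $|w|$ does not depend on $t$, and the time integration produces the factor $T^{\kappa_0}$.

\begin{proof}[Proof when $d=r=3$, or $d=2$ and $r\ge5$]
Here $\rho_c=\frac{d(r-1)}2$ satisfies $\rho_c\ge q_*$, $\beta(\rho_c)=s_c<1$ and $\theta(\rho_c)=-\s_*$. When $\beta(q)$ increases to $1$, the exponent $\rho$ in \eqref{rho} decreases to $\rho_c$. We can therefore fix $q$ with $\beta(q)<1$, $q_*<\rho<q$ and $\theta(\rho)>-\s$. For a large finite $p$ we set
\[
Y_T=L^p_TL^\rho,\qquad X_T=L^p_TL^2\cap L^p_TL^q\subset Y_T .
\]
Then \eqref{embed} follows from \eqref{K1} and \eqref{K0}, with $-\theta(\rho)<s_1<\s$ and $s_2=0$. H\"older's inequality bounds $\|G\|_{L^{p/r}_TL^{q'}}$ by the right side of \eqref{NL}, and we conclude by Lemma \ref{duhamel}.
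\end{proof}

\begin{proof}[Proof when $d=1$, or $(d,r)=(2,3)$]
Put $q=r+1$ and
\[
(s_2,\ell,b)=\big(\tfrac12-\tfrac1r,\,2,\,\tfrac12\big)\ \text{ if }d=1,\qquad(s_2,\ell,b)=\big(0,\,\tfrac43,\,0\big)\ \text{ if }d=2 .
\]
Note that $b/r\le s_2<\Gamma$. Fix $\eta>0$ and $s_1$ with $\s_*+\frac{2\eta}{r-1}<s_1<\s$. Then take $p>2$ close to $2$, define $\tilde p$ by $\frac{r-1}{\tilde p}=1-\frac2p$, and set
\begin{align*}
\|w\|_{X^1}&=\|\jx^{s_2+\theta-\eta}w\|_{L^q_xL^p_T},&\|G\|_{Z^1}&=\|\jx^{s_2-\theta+\eta}G\|_{L^{q'}_xL^{p'}_T},\\
\|w\|_{X^2}&=\|\jx^{b/r}w\|_{L^{r\ell}_xL^{r\ell}_T},&\|G\|_{Z^2}&=\|\jx^bG\|_{L^\ell_xL^\ell_T},\\
\|w\|_{X_T}&=\|w\|_{X^1}+\|w\|_{X^2},&\|w\|_{Y_T}&=\|\jx^{-\frac{2(\theta-\eta)}{r-1}}w\|_{L^q_xL^{\tilde p}_T}.
\end{align*}
By \eqref{numerology}, $-\frac{2(\theta-\eta)}{r-1}=\s_*+\frac{2\eta}{r-1}+\theta<s_1+\theta$. Thus \eqref{embed} follows from Lemma \ref{weighted} for $Y_T$ and $X^1$, and from \eqref{equiv} and \eqref{K0} for $X^2$. H\"older's inequality gives
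\[
\big\||A|^{r-1}w\big\|_{Z^1}\le\|A\|_{Y_T}^{r-1}\|w\|_{X^1},\qquad\big\||B|^{r-1}w\big\|_{Z^2}\le\|B\|_{X^2}^{r-1}\|w\|_{X^2}.
\]
So it remains to prove that $\D$ maps each $Z^i$ into each $X^j$ and into $\CC_T\HH^{s_2}$.

We claim that
\begin{equation}\label{TT}
\|\e^{-itH}f\|_{X^j}\lesssim\|f\|_{\HH^{s_2}},\qquad\Big\|\int_0^T\e^{itH}G(t)\,dt\Big\|_{\HH^{s_2}}\lesssim\|G\|_{Z^i}.
\end{equation}
For $X^1$ this is \eqref{lin1} with $s=s_2$, and for $Z^1$ it is the dual of \eqref{lin1} with $s=-s_2$. If $d=2$, the bounds for $X^2$ and $Z^2$ are the $L^4$ Strichartz estimate and its dual. If $d=1$, the bound for $Z^2$ is the dual of \eqref{lin2}. The bound for $X^2$ then follows from the Strichartz estimate in $L^{2r}_T\W^{s_2,\tilde q}$ with $\frac1{\tilde q}=\frac12-\frac1r$, the embedding $\W^{s_2,\tilde q}\subset\W^{\frac1{2r},2r}$, and \eqref{equiv}. This proves \eqref{TT}, and by dominated convergence $\D$ maps $Z^i$ into $\CC_T\HH^{s_2}$.

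For the bound in $X^j$ we use the argument of Christ and Kiselev \cite{CK}. All exponents in $Z^i$ are at most $2$, and all exponents in $X^j$ are at least $p$. By Minkowski's inequality, for disjoint time intervals $I_l$,
\[
\sum_l\|\mathbf 1_{I_l}G\|_{Z^i}^2\le\|G\|_{Z^i}^2,\qquad\Big\|\sum_l\mathbf 1_{I_l}w_l\Big\|^p_{X^j}\le\sum_l\|w_l\|^p_{X^j}.
\]
Let $\|G\|_{Z^i}=1$ and $\varphi(t)=\|\mathbf 1_{[0,t]}G\|_{Z^i}^2$. This function is continuous, and $\|\mathbf 1_{[t',t]}G\|_{Z^i}^2\le\varphi(t)-\varphi(t')$. Take the dyadic Whitney decomposition of the triangle $\{0\le y'<y\le1\}$ and pull it back by $\varphi$. At generation $n$ we obtain at most $2^n$ rectangles $I'_l\times I_l$, with disjoint $I_l$ and $\|\mathbf 1_{I_l'}G\|_{Z^i}\le2^{-n/2}$. By \eqref{TT}, their contribution to $\|\D G\|_{X^j}$ is $O(2^{n/p-n/2})$. This is summable in $n$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

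Put $z=\e^{-itH}f^\om$. Along with the theorem, we prove that on $\Omega_T$
\begin{equation}\label{second}
\|u-z-\D F(z)\|_{L^\infty_T\HH^s}\lesssim\Lambda_T^{2r-1}.
\end{equation}

\subsection{Case $\s\ge0$}\label{pos}
We first choose $q\in[q_*,\infty)$ such that $\beta(q)<1$ and $\W^{\s,q}\subset L^\rho$, with $\rho$ as in \eqref{rho}. If $s_c<1$, we take $q=\rho=r+1$. If $s_c\ge1$, then $d\ge3$ and $\rho>\frac{d(r-1)}2\ge\frac{2d}{d-2}>q$. As $q$ increases to $\frac{2d}{d-2}$,
\[
\frac dq-\frac d\rho\longrightarrow\frac{d-2}2-\frac2{r-1}=s_c-1<\s ,
\]
so the Sobolev embedding gives the claim for $q$ close to $\frac{2d}{d-2}$.

Fix a large finite $p$ and set
\[
s=\s+\tfrac12\theta(q),\qquad X_T=L^p_T\W^{s,q},\qquad U=z,\qquad\Lambda_T=\|z\|_{X_T}.
\]
By \eqref{K1}, $\|\e^{-itH}e_n\|_{X_T}\lesssim T^{1/p}\lambda_n^\s$. Lemma \ref{chaos} with $m=1$ then gives \eqref{moments} with $\kappa=1/p$. By Lemma \ref{duhamel}, applied with the exponent $p/r$, and by \eqref{product},
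\begin{equation}\label{tri}
\|\D\NN(w_1,\dots,w_r)\|_{X_T\cap\,\CC_T\HH^s}\lesssim\prod_j\|w_j\|_{X_T}.
\end{equation}
If $\Lambda_T\le2c$ with $c$ small, the map $u\mapsto z+\D F(u)$ is thus a contraction on the ball of radius $2\Lambda_T$ of $X_T$. By \eqref{tri}, the fixed point satisfies $\|u-z\|_{X_T\cap\,\CC_T\HH^s}\lesssim\Lambda_T^r$, and then \eqref{second}. Moreover $u-z$ is a Lipschitz function of $z\in X_T$ with values in $\CC_T\HH^s$, which gives (iii). Uniqueness in $X_T=U+X_T$ follows from \eqref{tri} on short intervals, because $p<\infty$.

Without Assumption \ref{A2}, we take $s=\s$ and use \eqref{K0} instead of \eqref{K1}. This gives Remark \ref{noA2}.

\subsection{Case $\s<0$}
Now $s_c<1$. Put $\eps=\s-\s_*>0$.

\emph{Step 1: the expansion.} We define \emph{terms} by induction. The only term of degree $1$ is $z$. If $w_1,\dots,w_r$ are terms, then $\D\NN(w_1,\dots,w_r)$ is a term, whose degree is the sum of their degrees. Terms are counted as formal expressions. If $f$ is a finite combination of the $e_n$, a term of degree $m$ equals $\mathcal T(f^\om,\dots,f^\om)$, where the deterministic map $\mathcal T$ is linear or antilinear in each of its $m$ arguments. We claim that
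\begin{equation}\label{tree}
\|\mathcal T(e_{n_1},\dots,e_{n_m})\|_{\A^{s'}}\lesssim\prod_{j=1}^m\lambda_{n_j}^\s\qquad\text{for all }s'<\s_m:=\min(\s_*+m\eps,\Gamma).
\end{equation}
This is clear for $m=1$, where $\s_1=\s$. The induction step is Proposition \ref{multi}. It applies because $\s_m\ge\s>-\Gamma$ and because $m\mapsto\s_m-\s_*$ is subadditive. For $m>1$, it also gives the same bound for the time derivative in $L^\infty_1\HH^{s'-2}$.

Fix an integer $K\ge2r$ with $\s_K=\Gamma$, and let $U$ be the sum of all terms of degree at most $K$. Expanding $F(U)$, we get
\begin{equation}\label{UR}
z+\D F(U)=U+R,
\end{equation}
where $R$ is a finite sum of terms with degrees in $(K,rK]$.

\emph{Step 2: bounds for the terms.} Fix $\s<s<s'<\min(\s_r,0)$, and let $X_T$, $Y_T$ be as in Proposition \ref{spaces}. For a term $w$ of degree $m\le rK$ we set
\[
[w]=\|w\|_{Y_T}+\|\jx^{-1}w\|_{L^{r+1}_TL^{r+1}}+\mathbf 1_{m>1}\|w\|_{\CC_T\HH^s}+\mathbf 1_{m>K}\|w\|_{X_T}.
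\]
The third norm is not of Lebesgue type. However, if $w(0)=0$ and $2/p<s'-s$, then
\[
\|w\|_{\CC_T\HH^s}\lesssim\|w\|_{L^p_T\HH^{s'}}+\|\partial_tw\|_{L^p_T\HH^{s'-2}}.
\]
To see this, apply the inequality $\|w_N\|^p_{L^\infty_TL^2}\le p\|w_N\|^{p-1}_{L^p_TL^2}\|\partial_tw_N\|_{L^p_TL^2}$ to the dyadic spectral pieces $w_N$ of $w$, and sum.

We now apply Lemma \ref{chaos} with $\Phi_{\mathbf n}=\mathcal T(e_{n_1},\dots,e_{n_m})\prod_j\lambda_{n_j}^{-\s}$, the sequences $a^j$ being $(\lambda_n^\s\alpha_n)$ or its conjugate. By \eqref{tree}, \eqref{embed} and Lemma \ref{weighted}, there is $\kappa>0$ such that
\[
\big\|[w]\big\|_{L^p(\Omega)}\lesssim\big(\sqrt p\;T^\kappa\|f\|_{\HH^\s}\big)^m,\qquad p\ge2,\quad m\le rK .
\]
Since the lemma allows different sequences $a^j$, the map $f\mapsto w$ is Lipschitz for this norm on bounded subsets of $\HH^\s$. It therefore extends to all $f\in\HH^\s$. The identity \eqref{UR} passes to the limit, because the second norm in $[\,\cdot\,]$ controls $F(U)$ in $L^1_T\HH^{-M}$ for large $M$. The random variable
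\[
\Lambda_T=\max\big\{[w]^{1/m}:\ w\text{ is a term of degree }m\le rK\big\}
\]
satisfies \eqref{moments}.

\emph{Step 3: the remainder.} By \eqref{UR}, $u=U+v$ is a solution if and only if
\begin{equation}\label{veq}
v=R+\D\big(F(U+v)-F(U)\big).
\end{equation}
If $\Lambda_T\le1$, then $\|U\|_{Y_T}\lesssim\Lambda_T$ and $\|R\|_{X_T\cap\,\CC_T\HH^s}\lesssim\Lambda_T^K$. Also
\[
|F(U+v_1)-F(U+v_2)|\lesssim\big(|U|^{r-1}+(|v_1|+|v_2|)^{r-1}\big)|v_1-v_2| .
\]
By \eqref{NL}, if $\Lambda_T\le2c$ with $c$ small, the right side of \eqref{veq} is a contraction on a ball of radius $C\Lambda_T^K$ of $X_T$. As $s<0$, the fixed point satisfies $\|v\|_{\CC_T\HH^s}\lesssim\Lambda_T^K$. All terms other than $z$ and $\D F(z)$ have degree at least $2r-1$, so we get \eqref{smoothing} and \eqref{second}. Uniqueness in $U+X_T$ follows from \eqref{NL} on short intervals, since all exponents are finite.

For (iii), let $U'$, $R'$, $v'$ correspond to another function $f'$, and put $\delta=\|U-U'\|_{Y_T}$. If $\delta>0$, Young's inequality gives
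\begin{align*}
&|F(U+v')-F(U)-F(U'+v')+F(U')|\lesssim|U-U'|\,(|U|+|U'|+|v'|)^{r-2}|v'|\\
&\hspace{3cm}\lesssim\delta\Big(\big(\delta^{-1}|U-U'|+|U|+|U'|\big)^{r-1}+|v'|^{r-1}\Big)|v'| .
\end{align*}
Hence, by \eqref{NL}, $\|v-v'\|_{X_T\cap\,\CC_T\HH^s}\lesssim\delta+\|R-R'\|_{X_T\cap\,\CC_T\HH^s}$ whenever $\Lambda_T,\Lambda_T'\le2c$. By Step 2, all terms converge in probability as $f'\to f$. This proves (iii).

\subsection{Smooth data}
It remains to prove (ii). If $f$ is a finite combination of the $e_n$, then $U\in\CC_1\mathcal S$. By uniqueness, $u$ agrees with the smooth solution as long as the latter exists. In every case above, $X_T\subset L^p_TL^\rho$ for some finite $p,\rho$ with $\rho>r-1$ and $\frac2p+\frac d\rho\le\frac2{r-1}$. (For $X^2$ we have $p=\rho=r\ell$.) Define $q$ by \eqref{rho}. Then $\beta(q)\le1-\frac{r-1}p$, so the Strichartz estimates and \eqref{product} give, for every $M\ge0$,
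\[
\|\D F(u)\|_{L^\infty_T\HH^M\cap L_T^{2/\beta(q)}\W^{M,q}}\lesssim\|u\|^{r-1}_{L^p_TL^\rho}\|u\|_{L_T^{2/\beta(q)}\W^{M,q}} .
\]
We cut $[0,T]$ into finitely many intervals on which $\|u\|_{L^pL^\rho}$ is small. It follows that all the $\HH^M$ norms of the smooth solution stay bounded, and so $T^*(f^\om)>T$. \qed

\begin{rema}\label{trunc}
In the case $\s\ge0$, the partial sums $z_M$ of $z$ are sums of independent symmetric vectors which converge in $L^2(\Omega;X_{T_0})$. By the It\^o--Nisio theorem they converge almost surely. Hence $\sup_M\|z_M\|_{X_T}\to0$ almost surely as $T\to0$, and $\inf_MT^*(\sum_{n\le M}\alpha_ng_ne_n)>0$ almost surely.
\end{rema}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

\begin{lemm}\label{conc}
Let $H=-\Delta+|x|^2$. There are eigenfunctions $e$, with $\|e\|_{L^2}=1$ and arbitrarily large eigenvalues $\lambda^2$, such that $\|e\|_{L^{r+1}}^{r+1}\gtrsim\lambda^{(r-1)\s_*}$.
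\end{lemm}

This is the sharpness of the bounds in \cite{KT}. We include a short proof.

\begin{proof}
Let $N$ be large and $|x_0|=N$. Put $\nu=N^{1/3}$ if $s_c<1$, and $\nu=\delta N$ with a small fixed $\delta>0$ otherwise. The normalised Gaussian $\psi=\pi^{-d/4}\nu^{d/2}\e^{-\nu^2|x-x_0|^2/2}$ satisfies
\[
\|(H-N^2)\psi\|_{L^2}\lesssim\nu^2+N/\nu\lesssim\nu^2 .
\]
So half of its mass is carried by the eigenvalues with $|\lambda^2-N^2|\le C\nu^2$. There are $O(\nu^2)$ distinct such eigenvalues, and they satisfy $\lambda\sim N$. For one of them there is a normalised eigenfunction $e$ with $|\langle e,\psi\rangle|\gtrsim\nu^{-1}$. Since $\|\psi\|_{L^{q'}}\sim\nu^{-\beta(q)}$, we get $\|e\|_{L^q}\gtrsim\nu^{\beta(q)-1}$. We conclude with the identity $(r+1)(\beta(r+1)-1)=(r-1)(s_c-1)$.
\end{proof}

Take a sequence of such eigenfunctions with distinct eigenvalues, and complete it to an eigenbasis. Choose $\alpha>\max(\s,\s_*)$ such that $s-\s>(r-1)(\alpha-\s_*)$, and write $\alpha=\s_*+3\gamma$. Let $f=\lambda^{-\alpha}e$, where $e$ runs through the sequence, so that $f^\om=g\lambda^{-\alpha}e$. Then $\|f\|_{\HH^\s}=\lambda^{\s-\alpha}\to0$.

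We apply Theorem \ref{thm1} at the regularity $\s'=\s_*+\gamma$, for which $\|f\|_{\HH^{\s'}}=\lambda^{-2\gamma}$. With probability tending to $1$ we have $\Lambda_T\le\lambda^{-2\gamma}\log\lambda$ and $|g|\ge1/\log\lambda$. On this event the smooth solution exists on $[0,T]$, and by Lemma \ref{conc}
\[
|\langle\D F(z)(T),e\rangle|=T|g|^r\lambda^{-r\alpha}\|e\|_{L^{r+1}}^{r+1}\gtrsim T\lambda^{-\alpha-3(r-1)\gamma}(\log\lambda)^{-r}.
\]
On the other hand, \eqref{second} gives
\[
|\langle(u-z-\D F(z))(T),e\rangle|\lesssim\lambda^{-\s'}\Lambda_T^{2r-1}\le\lambda^{-\alpha-4(r-1)\gamma}(\log\lambda)^{2r-1},
\]
which is of lower order. Therefore
\[
\frac{\|u(T)-z(T)\|_{\HH^s}}{\|f\|_{\HH^\s}}\gtrsim T\lambda^{s-\s-(r-1)(\alpha-\s_*)}(\log\lambda)^{-r}\longrightarrow+\infty .
\]
This proves Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec6}

Here $d\ge4$, $F(u)=|u|^2u$ and $\s_*=\frac d2-2$. If $u$ solves \eqref{nls}, then $u_N(t,x)=N^{-1}u(N^{-2}t,N^{-1}x)$ solves
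\begin{equation}\label{scaled}
i\partial_tu_N-H_hu_N=-F(u_N),\qquad H_h=-\Delta+h^2|x|^2,\quad h=N^{-2}.
\end{equation}
We will show that, with a fixed positive probability, a fixed number of radial eigenfunctions add up to a profile of negative energy plus a small tail. The tail has a very large mass, so we need a virial argument which does not involve that mass.

\subsection{A perturbed virial argument}
In this section, $D$ stands for any of the operators $1$, $\partial_t$ and $x\cdot\nabla$.

\begin{lemm}\label{virial}
Let $v_0\in\mathcal S$ be real and radial. Put $E_0=\|\nabla v_0\|_{L^2}^2-\frac12\|v_0\|_{L^4}^4$ and $I_0=\||x|v_0\|_{L^2}^2$, and assume that
\begin{equation}\label{neg}
E_0<0,\qquad|E_0|^{3/4}>I_0+2 .
\end{equation}
Then there is $\eps>0$ with the following property. Let $0<h\le\eps$, and let $w,G\in\CC^1([0,1];\mathcal S)$ be radial functions such that, for all $t$ and all $D$,
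\begin{equation}\label{small}
\|Dw\|_{L^\infty}+\|DG\|_{L^2}+\||x|G\|_{L^2}\le\eps .
\end{equation}
Then there is no radial solution $v\in\CC^1([0,1];\mathcal S)$ of
\begin{equation}\label{pert}
i\partial_tv-H_hv=-\big(F(v+w)-F(w)\big)-G,\qquad v(0)=v_0 .
\end{equation}
\end{lemm}

\begin{proof}
Suppose that $v$ is such a solution. The constants below may depend on $v_0$, but not on $\eps\le1$. The right side of \eqref{pert} equals $-F(v)-\partial_{\bar v}W$, where
\[
W(t,x,v)=\tfrac12\big(|v+w|^4-|v|^4-|w|^4\big)+2\operatorname{Re}\big((G-F(w))\bar v\big).
\]
Up to conjugations, $W$ is a sum of monomials $v^3w$, $v^2w^2$ and $vG$. Put
\begin{gather*}
P=\|v\|_{L^4}^4,\qquad Q=\|\nabla v\|_{L^2}^2,\qquad I=\||x|v\|_{L^2}^2,\qquad M=\operatorname{Im}\int\bar v\,x\cdot\nabla v,\\
E=Q+h^2I-\tfrac12P-\int W,\qquad m(t)=1+\int_0^t(P+Q).
\end{gather*}
Below, $\partial_tW$ and $\nabla_xW$ are derivatives at fixed $v$. The usual integrations by parts give
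\begin{align*}
E'&=-\int\partial_tW,\qquad\qquad I'=4M-2\operatorname{Im}\int|x|^2\bar v\,\partial_{\bar v}W,\\
M'&=2Q-2h^2I-\frac d2P+\int\Big(d\,W+x\cdot\nabla_xW-d\operatorname{Re}(\bar v\,\partial_{\bar v}W)\Big).
\end{align*}
We have $\|v\|_{L^2}^2\lesssim I+P^{1/2}$ and $\|v\|_{L^3}^3\le\|v\|_{L^2}^2+P$. Hence \eqref{small} implies
\[
\int\big(|W|+|v\,\partial_{\bar v}W|+|\partial_tW|+|x\cdot\nabla_xW|\big)\lesssim\eps(1+P+I).
\]
Since $d\ge4$ and $2Q-2P=3(Q-\frac12P)-Q-\frac12P$, we obtain
\begin{equation}\label{EM}
|E'|\le C\eps(1+P+I),\qquad M'\le3E-\tfrac12(P+Q)+C\eps(1+P+I).
\end{equation}
As $v$ is radial, an integration along rays gives $\sup_{|x|\ge1}|v|^2\lesssim\|v\|_{L^2(|x|\ge1)}\|\nabla v\|_{L^2}\le\sqrt{IQ}$. Splitting the integral at $|x|=1$, we get
\[
\int|x|^2|v|^3\lesssim\sqrt{IP}+I(IQ)^{1/4}\lesssim\sqrt{Im'}+I^2 .
\]
Therefore
\begin{equation}\label{Iprime}
I'\le4M+C\eps\big(\sqrt{Im'}+I^2+1\big).
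\end{equation}

Let $[0,t_1]$ be the largest subinterval of $[0,1]$ starting at $0$ on which $I\le(I_0+3)m^{1/4}$. We have $M(0)=0$ and $E(0)=E_0+O(\eps)$. Integrating \eqref{EM}, we find on $[0,t_1]$
\[
E\le E_0+C\eps m,\qquad M\le3E_0t-\tfrac12(m-1)+C\eps m .
\]
We insert this in \eqref{Iprime} and use $C\eps\sqrt{Im'}\le\frac{Im'}{4m}+C^2\eps^2m$. For small $\eps$ this gives
\[
I'-\frac{Im'}{4m}\le2-m-12|E_0|t .
\]
Since $m\ge1$, it follows that
\[
\big(Im^{-1/4}\big)'\le2-\big(m+12|E_0|t\big)m^{-1/4}\le2-\big(12|E_0|t\big)^{3/4}.
\]
In particular $Im^{-1/4}\le I_0+2$ on $[0,t_1]$, so $t_1=1$. Integrating up to $t=1$, we get $0\le I_0+2-|E_0|^{3/4}$. This contradicts \eqref{neg}.
\end{proof}

\subsection{Radial eigenfunctions}
The radial eigenvalues of $H_h$ are $\xi=h\nu$ with $\nu=4n+d$, $n\in\N$. Let $\psi_{h,\xi}$ be the radial eigenfunction with $\psi_{h,\xi}(0)=1$. We only consider $\xi\in[\frac12,3]$ and small $h$. With $\alpha=\frac d2-1$ we have
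\[
\psi_{h,\xi}(x)=c_{h,\xi}\,|x|^{-\alpha}\mathcal L_n^\alpha(h|x|^2),\qquad c_{h,\xi}\sim1,
\]
where $\mathcal L_n^\alpha$ is the Laguerre function normalised in $L^2(\R_+)$. By \cite[Lemma 1.5.3]{Than},
\[
|\mathcal L_n^\alpha(y)|\lesssim
\begin{cases}
(y\nu)^{\alpha/2}&\text{if } y\le1/\nu,\\
(y\nu)^{-1/4}&\text{if } 1/\nu\le y\le\nu/2,\\
\nu^{-1/3}&\text{if } \nu/2\le y\le3\nu/2,\\
\e^{-cy}&\text{if } y\ge3\nu/2 .
\end{cases}
\]
For $y=h|x|^2$ we have $y\nu\sim|x|^2$. Moreover $|x|\sim\nu$ in the third region and $y\gtrsim|x|$ in the fourth. So $(1+h^2|x|^2)|\psi_{h,\xi}|\lesssim\jx^{-a}$ with $a=\frac d2-\frac23$. The eigenvalue equation gives the same bound for $\Delta\psi_{h,\xi}$. By interior elliptic estimates and the normalisation of $\mathcal L_n^\alpha$,
\begin{equation}\label{psi}
|\psi_{h,\xi}|+|\nabla\psi_{h,\xi}|\lesssim\jx^{-a},\qquad\|\psi_{h,\xi}\|_{L^2}^2\sim h^{-1}.
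\end{equation}

Let $\psi_{0,\xi}(x)$ be the mean of $\e^{ix\cdot\zeta}$ over the sphere $|\zeta|^2=\xi$. It is the only smooth radial solution of $-\Delta\psi=\xi\psi$ with $\psi(0)=1$. By compactness, $\psi_{h,\xi}-\psi_{0,\xi}\to0$ in $\CC^1_{loc}$ as $h\to0$, uniformly in $\xi$.

Choose $\chi\in\CC_0^\infty((1,2);\R)$ with $\int\chi\neq0$, and put
\[
v_0=\int\chi(\xi)\psi_{0,\xi}\,d\xi .
\]
This function is real, radial and nonzero, and its Fourier transform is in $\CC_0^\infty$. We multiply $\chi$ by a large constant $A$. Then $E_0\sim-A^4$ and $I_0\sim A^2$, so that \eqref{neg} holds. Let $\eps$ be given by Lemma \ref{virial}.

For an integer $J$ and $h=N^{-2}<1/(4J)$, let $\xi_l$ be a radial eigenvalue of $H_h$ closest to $1+l/J$, for $1\le l\le J$. These eigenvalues are distinct. Define
\[
f_N(x)=\frac NJ\sum_{l=1}^J\chi(1+l/J)\,\psi_{h,\xi_l}(Nx).
\]
This is a combination of $J$ radial basis vectors $e_{n_l}$, with eigenvalues in $[N^2/2,3N^2]$. By \eqref{psi},
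\begin{equation}\label{fN}
\|f_N\|_{\HH^\s}\lesssim N^{\s+2-\frac d2}=N^{\s-\s_*}.
\end{equation}
Let $B_N$ be the event that $|g_{n_l}-1|\le1/J$ for all $l$. Its probability $p_0>0$ depends on $J$, but not on $N$.

\begin{prop}\label{blow}
One can fix $J$ so that the following holds. Let $\mathcal B$ be a bounded set of radial functions in $\mathcal S$. If $N$ is large enough, then $T^*(b_0+f_N^\om)\le N^{-2}$ for all $b_0\in\mathcal B$ and all $\om\in B_N$.
\end{prop}

\begin{proof}
For $\om\in B_N$ consider the linear solution
\[
w_1(t)=\frac1J\sum_{l=1}^Jg_{n_l}\,\chi(1+l/J)\,\e^{-it\xi_l}\psi_{h,\xi_l}-\e^{-itH_h}v_0,
\]
and put $\Theta(x)=\sup_{0\le t\le1}\big(|w_1|+|\nabla w_1|+|\partial_tw_1|\big)$. By Mehler's formula, $\e^{-itH_h}v_0$ converges in $\CC^1([0,1];\mathcal S)$, as $h\to0$, to
\[
\e^{it\Delta}v_0=\int\chi(\xi)\e^{-it\xi}\psi_{0,\xi}\,d\xi .
\]
So \eqref{psi} gives $\Theta\lesssim\jx^{-a}$, uniformly in $J$, $h$ and $\om\in B_N$. By the convergence of Riemann sums, $\Theta\to0$ locally uniformly as $J\to\infty$ and $h\to0$, uniformly in $\om\in B_N$. Since $d\ge4$, we have $a>1$ and $3a-1>\frac d2$. Hence, in the same limit,
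\begin{equation}\label{Theta}
\|\jx\Theta\|_{L^\infty}+\|\jx\Theta^3\|_{L^2}\longrightarrow0 .
\end{equation}

Let $b$ be the smooth solution with data $b_0$. On a short time interval it is bounded in $\CC^1_t\mathcal S$, uniformly for $b_0\in\mathcal B$. For large $N$, its rescaled version $b_N$ solves \eqref{scaled} on $[0,1]$ and satisfies
\[
|Db_N|\le\zeta:=C_{\mathcal B}N^{-1}\langle x/N\rangle^{-d}.
\]
Put $w=b_N+w_1$ and $G=F(w)-F(b_N)$. Then, with absolute constants,
\[
|Dw|\lesssim\zeta+\jx\Theta,\qquad|DG|+|x||G|\lesssim\jx\Theta^3+\jx\Theta\zeta^2 .
\]
Moreover $\|\jx\Theta\zeta^2\|_{L^2}\lesssim C_{\mathcal B}^2N^{-1-a+\frac d2}=C_{\mathcal B}^2N^{-1/3}$. By \eqref{Theta}, we can therefore fix $J$, independently of $\mathcal B$, so that \eqref{small} holds for all large $N$.

Suppose that the smooth solution $u$ with data $b_0+f_N^\om$ exists on $[0,N^{-2}]$. It is radial, and $v=u_N-w$ solves \eqref{pert} on $[0,1]$. This contradicts Lemma \ref{virial}.
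\end{proof}

\subsection{End of the proof}
Statement (i) follows from \eqref{fN} and Proposition \ref{blow} with $\mathcal B=\{0\}$.

For (ii), we choose $N_j\ge3N_{j-1}$ by induction. Let $\mathcal B_j$ be the set of values of $\sum_{i<j}f_{N_i}^\om$ for which the $(j-1)J$ random variables involved have modulus at most $j$. We take $N_j$ so large that Proposition \ref{blow} applies to $\mathcal B_j$. By \eqref{fN}, $f=\sum_jf_{N_j}$ belongs to $\HH^\s$ for all $\s<\s_*$.

The spectra of the $f_{N_j}$ lie in disjoint, increasing intervals. So the events $B_{N_j}$ are independent, and $\sum_{i\le j}f_{N_i}^\om$ is a partial sum of the series $f^\om$. By the two Borel--Cantelli lemmas, almost surely $\sum_{i<j}f^\om_{N_i}\in\mathcal B_j$ for all large $j$, and $B_{N_j}$ occurs for infinitely many $j$. Along these values of $j$ we have $T^*(\sum_{i\le j}f_{N_i}^\om)\le N_j^{-2}$. \qed

\section{The nonlinear Schr\"odinger equation without potential}\label{sec7}

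We prove Corollary \ref{coro} with the lens transform, as in \cite{Tho,BPT}. Let
\[
\mathcal Lu(t,x)=(1+4t^2)^{-\frac d4}\,u\Big(\frac{\arctan2t}2,\frac x{\sqrt{1+4t^2}}\Big)\exp\Big(\frac{it|x|^2}{1+4t^2}\Big).
\]
If $i\partial_tu-Hu=\mu(t)F(u)$ with $\mu(t)=\pm(\cos2t)^{\frac{d(r-1)}2-2}$, then $\mathcal Lu$ solves the equation without potential, with the same data. Also $\mathcal L(\e^{-itH}f)=\e^{it\Delta}f$. Dilations and multiplications by $\e^{i\tau|x|^2}$ form strongly continuous groups on each $\HH^s$, so $\mathcal L$ preserves continuity with values in $\HH^s$.

If $(d,r)\ne(1,3)$, the exponent in $\mu$ is a nonnegative integer, so $\mu$ is smooth on $[0,1]$. Theorem \ref{thm1} was proved for such coefficients, with $T_0=1$. Small values of $T$ give the local statement. The value $T=1>\frac\pi4$ gives the global one, with the probability bound coming from \eqref{tail}. If $(d,r)=(1,3)$, we modify $\mu$ for $t\ge\frac12$ so that it becomes smooth, and we obtain the local statement. \qed

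\end{document}
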